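\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\sr}{\mathsf r}
\newcommand{\st}{\mathsf t}
\newcommand{\se}{\mathsf e}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Analysis of the delay--bandwidth limit for periodic structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines how thick a lossless grating of bounded contrast must be to delay a given normally incident pulse by a time $T$. For layered media the thickness is known to grow linearly in $T$. For one-dimensional gratings of arbitrary period it is shown to be at least of order $\log T$, provided that a fraction of the energy larger than $2/\pi$ is delayed, or larger than $1/\pi$ in transmission. This order is attained when thin walls and anisotropic materials are admitted. An isotropic dielectric of arbitrarily small contrast needs at most order $(\log T)^3$. For scalar waves and biperiodic gratings, a fixed thickness suffices for every $T$.
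\end{abstract}
\maketitle

\section{Introduction}

We study how long a thin periodic structure can hold back a broadband plane wave. The question arises in the design of optical buffers and of achromatic flat lenses, whose center must retain a pulse while the light from the rim catches up. A general account of such limitations is given in the tutorial \cite{MM}, and recent work on achromatic metasurfaces may be found in \cite{Buisine}.

The theory is well developed for waves that travel in one dimension. Tucker, Ku and Chang-Hasnain \cite{Tucker} bounded the delay--bandwidth product of slow-light buffers. Miller \cite{Miller1,Miller2} showed that, for a linear one-dimensional structure, this product is at most proportional to the thickness in wavelengths and to the variation of the permittivity. Presutti and Monticone \cite{PM} applied these bounds to metalenses by treating each element of the lens as a delay line.

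Much less is known when energy can travel along the slab. It is pointed out in \cite{SM} that the existing bounds do not apply to structures which gain delay from transverse propagation. Mode counting, as used for light trapping in \cite{YRF}, limits averages over the angle of incidence. By itself it says nothing about one plane wave on a structure whose period may be arbitrarily large. To our knowledge it has remained open whether the linear law holds for such structures and, if not, what replaces it.

We show that the answer depends on the dimension. For a one-dimensional grating, an efficient delay $T$ requires a thickness $L\ge c\log T$ (Theorem \ref{lower}). This order is sharp in a class of gratings that includes thin walls with a minimum feature size (Theorem \ref{sharp}). The linear law also fails for ordinary dielectrics: the thickness $C(\log T)^3$ suffices for one-dimensional gratings, and a constant thickness suffices for biperiodic gratings in the scalar model (Theorem \ref{diel}).

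The lower bound builds on the time-domain analysis of Gao and Li \cite{GL}. They shift time by a multiple of the lateral variable, which in the Laplace domain amounts to a complex Bloch number. They observe that the shifted problem is still coercive if the medium is no faster than vacuum, and they prove a sign identity for its transparent boundary condition. We use the first observation to show that the field at time $t$ is an entire function of the Bloch number, of exponential type $t$. Energy stored at normal incidence must then also be stored at angles up to order $1/t$, and counting modes gives $\int^T {\rm d}t/t\lesssim L$. The main difficulty is that energy can wait outside the slab in weakly evanescent orders, whose capacity is also of order $\log T$. The sign identity lets us separate these orders from radiation and bound their capacity with an explicit constant. This is the origin of the number $2/\pi$.

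Our constructions use classical devices: the corporate feed of antenna arrays \cite{Mailloux}, the H-tree layout \cite{MR}, adiabatic tapers \cite{SL}, and media obtained by a change of variables \cite{WP}. The contribution here is to fit them into the stated thickness with errors that are uniform in $T$.

Section \ref{PF} describes the model and the transparent boundary condition. Section \ref{DP} contains the lower bound and the two constructions. Section \ref{CL} lists what remains open.

\section{Problem formulation}\label{PF}

In this section we define the delay of a pulse and collect the energy identities used later.

\subsection{A model problem}

Let $d\in\{1,2\}$, and consider
\begin{equation}\label{wave}
\varepsilon\,\partial_t^2E=\nabla\cdot(A\nabla E),\qquad (x,z)\in\R^d\times\R .
\end{equation}
For $d=1$ this is Maxwell's system in TE polarization with $A=\mu^{-1}$, or in TM polarization after the roles of $\varepsilon$ and $\mu$ are exchanged. For $d=2$ it is a scalar model.

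A \emph{grating of thickness $L\ge1$ and contrast $\rho$} consists of a real measurable function $\varepsilon$ and a real symmetric measurable matrix $A$. They have some period $\Lambda\ge1$ in each $x_i$, equal $1$ and $I$ outside the slab $0<z<L$, and satisfy
\begin{equation}\label{class}
\rho^{-1}I\le A\le\varepsilon I\le\rho I .
\end{equation}
The middle inequality says that no wave is faster than in vacuum. When $d=1$ we also admit \emph{walls}. One period of the slab is divided into rectangles with side lengths in $[1,2]$, and on some of their sides the Neumann condition is imposed from both directions. Walls model perfect conductors in TM polarization, with the minimum feature size as the unit of length. A grating is \emph{dielectric} if $A=I$ and there are no walls.

Fix a real pulse $f\in C_c^\infty(0,\infty)$ with $\int f=0$ and $\int f^2=1$. Let the wave $f(t-z)$ be incident from $z<0$. Let $f_{\rm r}(t)$ be the $x$-average of the scattered field on $z=0$, and let $f_{\rm t}(t)$ be the $x$-average of the total field on $z=L$. Traces are taken from outside the slab. The fraction of the energy which leaves as a plane wave after time $T$ is
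\[
\eta_1(T)=\int_T^\infty\bigl(f_{\rm r}^2+f_{\rm t}^2\bigr)\,{\rm d}t .
\]
Define $\eta_2(T)$ in the same way for the wave $f(t+z-L)$ incident from $z>L$.

Let $\Omega_k$ be one period of $\{-k<z<L+k\}$ with the walls removed, and put $\Omega=\Omega_0$. Integrals over these sets are divided by $\Lambda^d$. We write $(u,v)=\int_{\Omega_\infty}\varepsilon u\bar v$, with norm $\|u\|$, and $\|u\|_D$ for the norm on a subset $D$. The Laplace transform is $\breve f(s)$, where $s=\kappa+{\rm i}\omega$ and $\kappa>0$, and $\hat f(\omega)=\breve f({\rm i}\omega)$. Constants, and terms $o(1)$ as $T\to\infty$, may depend on $f$, $\rho$ and previously fixed parameters. They do not depend on $T$ or on the grating, in particular not on $L$ or $\Lambda$.

\subsection{Transparent boundary condition}

For $\xi\in\R^d$ put
\[
\gamma=(s^2+|\xi|^2)^{1/2},\quad \Re\gamma>0,\qquad Y(s,\xi)=\gamma/s,\qquad
q=\frac{|s|^2+|\xi|^2+|\gamma|^2}{2|s|^2}.
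\]
For a field $u$ and a set $D$, define
\[
\cP_D(u)=\kappa\int_D\bigl(\varepsilon|u|^2+|s|^{-2}A\nabla u\cdot\nabla\bar u\bigr).
\]
The first identity below is the one in the proof of \cite[Lemma 2.3]{GL}.

\begin{lemm}\label{sign}
For the vacuum wave $e^{{\rm i}\xi\cdot x-\gamma z}$ we have
\[
\Re Y=\frac{\kappa q}{\Re\gamma}=\cP_{\{z>0\}}\bigl(e^{{\rm i}\xi\cdot x-\gamma z}\bigr).
\]
Moreover $\Re\gamma\ge\kappa$ and, with $\vartheta=|\arg\gamma|$,
\[
1\le q\le\min\Bigl\{1+\frac{|\gamma|^2}{|s|^2},\ \frac1{\sin\vartheta}\Bigr\},\qquad |\gamma|^2\sin\vartheta\le|s|^2 .
\]
\end{lemm}

\begin{proof}
Since $\gamma^2+|\gamma|^2=2\gamma\Re\gamma$, we have
\[
Y=\frac{s+s^{-1}(|\xi|^2+|\gamma|^2)}{2\Re\gamma}.
\]
Taking real parts gives the first identity, and the second is a direct integration. Next, $2(\Re\gamma)^2=|\gamma^2|+\Re\gamma^2\ge|s|^2+\Re s^2=2\kappa^2$. The remaining bounds follow from the triangle inequality for $s^2=\gamma^2-|\xi|^2$ and from
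\[
|s|^4=(|\gamma|^2+|\xi|^2)^2\sin^2\vartheta+(|\gamma|^2-|\xi|^2)^2\cos^2\vartheta .\qedhere
\]
\end{proof}

Let $\xi_n=2\pi n/\Lambda$, $n\in\mathbb Z^d$. Denote the Fourier coefficients of a periodic function $u$ on $z=0$ and $z=L$ by $u_{1,n}$ and $u_{2,n}$. Outside the slab, each order of a scattered field is a multiple of the decaying exponential. Hence the total field $u=u(s)$ produced by $e^{-sz}$ satisfies
\begin{equation}\label{var}
\int_\Omega\bigl(s^{-1}A\nabla u\cdot\nabla\bar v+s\varepsilon u\bar v\bigr)
+\sum_{j,n}Y(s,\xi_n)u_{j,n}\bar v_{j,n}=2\bar v_{1,0}
\end{equation}
for all periodic $v\in H^1(\Omega)$. The form is coercive by Lemma \ref{sign}, so $u$ exists, is unique, and is holomorphic in $s$. Also $u(\bar s)=\overline{u(s)}$. With $\sr=u_{1,0}-1$ and $\st=u_{2,0}$ we have $\breve f_{\rm r}=\sr\breve f$ and $\breve f_{\rm t}=\st\breve f$. The associated bilinear form is symmetric, so $\st$ is the same for both directions of incidence.

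For $m=(j,n)$ with $n\ne0$, write $\gamma_m$, $Y_m$, $q_m$ for the values at $\xi_n$, and put $\cP_m=\Re Y_m|u_m|^2$. Taking $v=u$ in \eqref{var} yields the balance
\begin{equation}\label{balance}
\cP_\Omega(u)+\sum_m\cP_m+|\sr|^2+|\st|^2=1 .
\end{equation}

For $\alpha\in\R^d$, let $H_\alpha$ be the nonnegative self-adjoint operator $-\varepsilon^{-1}\nabla\cdot A\nabla$ on $\alpha$-quasi-periodic functions in $L^2(\Omega_\infty)$. Put $G(s)=s(s^2+H_\alpha)^{-1}$. Given planes $z_1\le0$ and $z_2\ge L$, let $\se_{j,\xi}$ be the sheet source with density $e^{{\rm i}\xi\cdot x}$ on $z=z_j$. It belongs to the dual of the form domain of $H_\alpha$ when $\xi\in\alpha+\frac{2\pi}\Lambda\mathbb Z^d$.

\begin{lemm}\label{bessel}
Let $\mathcal A$ be a finite subset of $\alpha+\frac{2\pi}{\Lambda}\mathbb Z^d$. Let $g\in L^2(\Omega_\infty)$ be $\alpha$-quasi-periodic, and suppose that its Fourier components with wave numbers in $\mathcal A$ vanish for $z\notin[z_1,z_2]$. Then
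\[
\sum_{j=1}^2\sum_{\xi\in\mathcal A}\Re Y(s,\xi)\,|(G(s)\se_{j,\xi},g)|^2
\le\frac12\sum_\pm\int\frac{\kappa\,{\rm d}\nu_g(\lambda)}{\kappa^2+(\omega\pm\lambda)^2},
\]
where $\nu_g$ is the spectral measure of $g$ for $H_\alpha^{1/2}$.
\end{lemm}

\begin{proof}
Let $v=G(\bar s)g$. The right-hand side equals $\Re(g,v)=\cP_{\Omega_\infty}(v)$. The number $(G(s)\se_{j,\xi},g)$ is the conjugate of the Fourier coefficient $v_\xi(z_j)$. Beyond the plane $z_j$, the component $v_\xi$ is a decaying exponential. By Lemma \ref{sign}, it contributes $\Re Y|v_\xi(z_j)|^2$ to $\cP_{\Omega_\infty}(v)$.
\end{proof}

\section{The delay problem}\label{DP}

This section contains the main results. We take $d=1$ in Subsections \ref{sdom}--\ref{sharpsec}.

\subsection{An estimate in the $s$-domain}\label{sdom}

For a function $X(s)$, put
\[
\langle X\rangle_\kappa=\frac1\pi\int_0^\infty X(\kappa+{\rm i}\omega)\,|\breve f(\kappa+{\rm i}\omega)|^2\,{\rm d}\omega,
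\qquad \cR=1-\int_0^\infty(f_{\rm r}^2+f_{\rm t}^2)\,{\rm d}t .
\]
By \eqref{balance} and Plancherel's identity, $0\le\cR\le1$ and
\begin{equation}\label{planch}
\Bigl\langle\cP_\Omega(u)+\sum_m\cP_m\Bigr\rangle_\kappa
=\int_0^\infty e^{-2\kappa t}(f^2-f_{\rm r}^2-f_{\rm t}^2)\,{\rm d}t .
\end{equation}
The right-hand side tends to $\cR$ as $\kappa\to0$.

An order is close to being evanescent when $\arg\gamma_m$ is small. The next lemma says that the other orders, including the grazing ones, account only for energy that never returns to the zeroth order.

\begin{lemm}\label{rad}
For fixed $\vartheta_0\in(0,\pi/2)$ and $\omega_2>0$,
\[
\int_{1/T}^1\Bigl\langle 1_{\{\omega\le\omega_2\}}\sum_{\arg\gamma_m>\vartheta_0}\cP_m\Bigr\rangle_\kappa\frac{{\rm d}\kappa}{\kappa}\le(\cR+o(1))\log T .
\]
\end{lemm}

\begin{proof}
The map $s\mapsto\gamma_m=re^{{\rm i}\vartheta}$ is a conformal bijection of the open first quadrant onto itself, with ${\rm d}\kappa\,{\rm d}\omega=|Y_m|^2r\,{\rm d}r\,{\rm d}\vartheta$. Let $\Theta(\gamma)=\gamma/(\gamma+T^{-2})$. Regard $X_m=\pi^{-1/2}\Theta(\gamma_m)Y_mu_m\breve f$ as a holomorphic function of $\gamma_m$, and put
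\[
M(\vartheta)=\sum_m\int_0^\infty|X_m(re^{{\rm i}\vartheta})|^2\,{\rm d}r .
\]
Lemma \ref{sign} gives $\cP_m/(\kappa q_m)=|u_m|^2/(r\cos\vartheta)$. Therefore, for every Borel set $B\subset(0,\pi/2)$,
\begin{equation}\label{polar}
\int_B\frac{M(\vartheta)}{\cos\vartheta}\,{\rm d}\vartheta
=\int_0^\infty\Bigl\langle\sum_{\arg\gamma_m\in B}\frac{|\Theta(\gamma_m)|^2}{q_m}\cP_m\Bigr\rangle_\kappa\frac{{\rm d}\kappa}{\kappa}.
\end{equation}

Take $B=\{\sin\vartheta\cos\vartheta\ge\delta\}$. Since $r^2\sin\vartheta\cos\vartheta=\kappa\omega$, we have $|\Theta|^2\le\min\{1,T^4\kappa\omega/\delta\}$ on $B$. Moreover $q_m\ge1$, $\sum\cP_m\le1$, $\langle\omega\rangle_\kappa\le C$ and $\langle1\rangle_\kappa\le e^{-c\kappa}$. It follows that
\begin{equation}\label{Mbound}
\int_B\frac{M(\vartheta)}{\cos\vartheta}\,{\rm d}\vartheta\le C+\int_{\delta T^{-4}}^1\Bigl\langle\sum_m\cP_m\Bigr\rangle_\kappa\frac{{\rm d}\kappa}\kappa .
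\end{equation}
In particular $e^{w/2}X_m(e^w)$ is square integrable on each closed substrip of $0<\Im w<\pi/2$. The Paley--Wiener theorem for a strip then shows that $M$ is a superposition of exponentials $e^{-2\nu\vartheta}$, $\nu\in\R$, with a positive measure. Thus $M$ is convex and log-convex.

We draw two conclusions from \eqref{Mbound}. First, divide by $\log(1/\delta)$ and let $\delta\to0$, with the grating and $T$ fixed. By \eqref{planch}, this gives $M(\frac\pi2-)\le\cR$. Second, a fixed small $\delta$ gives a point $\vartheta_1\in(\vartheta_0/4,\vartheta_0/2)$ with $M(\vartheta_1)\le C\log T$. Hence, for $\vartheta\ge\vartheta_0$,
\begin{equation}\label{Mconv}
M(\vartheta)\le\cR+C(\tfrac\pi2-\vartheta)\log T,\qquad M(\vartheta)\le(C\log T)^{\theta},
\end{equation}
where $\theta=(\pi-2\vartheta_0)/(\pi-\vartheta_0)<1$.

For the terms in the statement, Lemma \ref{sign} gives $r\cos\vartheta\ge1/T$, $r\le C$ and $q_m\le1/\sin\vartheta$. Consequently $|\Theta|^{-1}\le1+1/T$ and $\vartheta\le\frac\pi2-c/T$. By \eqref{polar}, the integral to be estimated is at most
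\[
(1+1/T)^2\int_{\vartheta_0}^{\pi/2-c/T}\frac{M(\vartheta)}{\sin\vartheta\cos\vartheta}\,{\rm d}\vartheta .
\]
Where $\frac\pi2-\vartheta\le1/\log T$, the first bound in \eqref{Mconv} gives at most $\cR\log T+C$. Elsewhere the second gives at most $C(\log T)^\theta\log\log T$.
\end{proof}

\subsection{The lower bound in the time domain}

Put $z_1=-2$, $z_2=L+2$ and $\nabla_\alpha=\nabla+{\rm i}\alpha e_x$. For a Schwartz function $F$, let $E_j^\alpha[F]$ be the first component of the periodic solution of
\begin{equation}\label{system}
\varepsilon\,\partial_tE=\nabla_\alpha\cdot Q+2F(t)\se_{j,0},\qquad A^{-1}\partial_tQ=\nabla_\alpha E
\end{equation}
that vanishes at $t=-\infty$. We omit $F$ when $F=f$. For real $\alpha$, the Laplace transform of $e^{{\rm i}\alpha x}E_j^\alpha$ is $2\breve f\,G(s)\se_{j,\alpha}$. The transform of $E_1^0$ agrees with $e^{-2s}\breve fu$ in $z>-2$. The nonzero orders of these two functions agree everywhere.

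The time shift $t\mapsto t+c_1x$ of \cite{GL} corresponds to $\alpha={\rm i}c_1s$ in \eqref{system}. Its coercivity for $|c_1|<1$ comes down to the bound $\|\mathcal B\|\le1$ in the next proof, which we apply to all complex $\alpha$.

\begin{lemm}\label{entire}
For real $\alpha$,
\[
\|E_j^\alpha[F](t)\|\le C\|F\|_{W^{1,1}},\qquad \|\nabla_\alpha E_j^\alpha[F](t)\|\le C\|F\|_{W^{2,1}} .
\]
For $t>0$, the function $\alpha\mapsto E_j^\alpha(t)$ is entire, and $\|E_j^\alpha(t)\|\le Ce^{t|\Im\alpha|}$.
\end{lemm}

\begin{proof}
Use the energy $\int(\varepsilon|E|^2+A^{-1}Q\cdot\bar Q)$. The generator of \eqref{system} is $\mathcal D+{\rm i}\alpha\mathcal B$, where $\mathcal D$ is skew-adjoint and $\mathcal B(E,Q)=(\varepsilon^{-1}Q\cdot e_x,\,EAe_x)$ is self-adjoint. The quadratic form of $\mathcal B$ is $2\Re\int\bar E\,Q\cdot e_x$, so $A\le\varepsilon I$ gives $\|\mathcal B\|\le1$. Hence the group is entire in $\alpha$, with norm at most $e^{t|\Im\alpha|}$.

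For $j=1$, subtract $2F(t)e^{z-z_1}1_{\{z<z_1\}}e_z$ from $Q$. This replaces the sheet by a source that is independent of $\alpha$ and has norm at most $C(|F|+|F'|)$. The case $j=2$ is symmetric. Duhamel's formula gives the bounds for $E$ and $Q$. The gradient bound follows by applying them to $F'$.
\end{proof}

We next introduce a seminorm which detects energy in weakly evanescent orders. Let $\varphi\in C_c^\infty(0,\infty)$ be real with unit $L^2$ norm. Put $\varphi_p(z)=p^{1/2}\varphi(pz)$ and
\[
g_{1,\xi,p}=e^{{\rm i}\xi x}\varphi_p(-z),\qquad g_{2,\xi,p}=e^{{\rm i}\xi x}\varphi_p(z-L).
\]
Given $0<\xi_-<\xi_+$ and $p_\pm>0$, define
\[
\cN(E)^2=\frac1{2\pi}\sum_{i=1}^2\ \sum_{\xi_-\le|\xi_n|\le\xi_+}\ \int_{p_-T^{-1/2}}^{p_+}|(E,g_{i,\xi_n,p})|^2\,\frac{{\rm d}p}p .
\]
Young's inequality in the variable $\log z$ shows that $\cN(E)\le C\|E\|$.

\begin{lemm}\label{demand}
For each $\delta\in(0,1)$ one can choose $\varphi$, $\xi_\pm$, $p_\pm$ and $C_1$ so that, for $j=1,2$,
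\[
\int_1^T\Bigl((1+\delta)\cN(E_j^0(t))^2+C_1\|E_j^0(t)\|_{\Omega_2}^2\Bigr)\frac{{\rm d}t}t\ge(\eta_j(T)-\delta-o(1))\log T .
\]
\end{lemm}

\begin{proof}
By symmetry we take $j=1$. Let $\varphi(z)=(Nz)^{-1/2}\psi(N^{-1}\log z)$, where $\psi\in C_c^\infty(\R)$ is real with unit norm. As a function of $N^{-1}\log p$, the integral $N^{1/2}\int e^{-z}\varphi_p\,{\rm d}z$ is the convolution of $\psi$ with an approximate identity of mass $\Gamma(1/2)=\sqrt\pi$. Therefore
\[
\int_0^\infty\Bigl|\int_0^\infty e^{-z}\varphi_p\,{\rm d}z\Bigr|^2\frac{{\rm d}p}p\to\pi\qquad(N\to\infty).
\]
By continuity and scaling, we can fix $N$, $K_0>1$ and $\vartheta_0\in(0,\pi/2)$ such that
\begin{equation}\label{test}
\frac1{2\Re\gamma}\le\frac{(1+\delta)^{1/2}}{2\pi}\int_{|\gamma|/K_0}^{K_0|\gamma|}\Bigl|\int_0^\infty e^{-\gamma z}\varphi_p\,{\rm d}z\Bigr|^2\frac{{\rm d}p}p
\quad\text{if }|\arg\gamma|\le\vartheta_0 .
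\end{equation}

The right-hand side of \eqref{planch} is at least $\cR+\eta_1(T)(1-e^{-2\kappa T})-C\kappa$. Choose $0<\omega_1<\omega_2$ so that $\langle1_{\{\omega\notin[\omega_1,\omega_2]\}}\rangle_\kappa\le\delta$ for all $\kappa$. Integrate against ${\rm d}\kappa/\kappa$, discard the frequencies outside $[\omega_1,\omega_2]$ by \eqref{balance}, and subtract the estimate of Lemma \ref{rad}. We obtain
\begin{multline}\label{stored}
\int_{1/T}^1\Bigl\langle1_{[\omega_1,\omega_2]}\Bigl(\cP_\Omega(u)+\sum_{\arg\gamma_m\le\vartheta_0}\cP_m\Bigr)\Bigr\rangle_\kappa\frac{{\rm d}\kappa}\kappa\\
\ge(\eta_1(T)-\delta-o(1))\log T .
\end{multline}

Fix $\gamma_0\in(0,\omega_1/2)$ with $1+\gamma_0^2/\omega_1^2\le(1+\delta)^{1/2}$. An order in \eqref{stored} with $|\gamma_m|\ge\gamma_0$ has $\Re\gamma_m\ge c$, so a fixed fraction of $\cP_m$ lies within distance one of the slab. These orders and $\cP_\Omega(u)$ thus contribute at most $C\cP_{\Omega_1}(u)$. Test the equation with $\zeta(z)^2u$, where $\zeta=1$ on $\Omega_1$ and $\zeta=0$ outside $\Omega_2$. As $|s|\ge\omega_1$, this gives $C\cP_{\Omega_1}(u)\le2\kappa C_1\|u\|_{\Omega_2}^2$.

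For the orders with $|\gamma_m|<\gamma_0$, we have
\[
|\gamma_m|^2\ge2\kappa\omega\ge2\omega_1/T,\qquad \bigl|\xi_n^2-|s|^2\bigr|\le\gamma_0^2,\qquad q_m\le(1+\delta)^{1/2}.
\]
These bounds determine $\xi_\pm$ and $p_\pm$. By Lemma \ref{sign} and \eqref{test}, the sum of these $\cP_m$ is at most $2\kappa(1+\delta)\cN(u)^2$.

Let $W(t)$ be the expression in parentheses in the statement. It is bounded by Lemma \ref{entire}. Inserting the factor $e^{-4\kappa}$ in \eqref{stored} changes the integral by $O(1)$. Plancherel's identity therefore bounds that integral by
\[
C+\int_{1/T}^1\int_0^\infty2e^{-2\kappa t}W(t)\,{\rm d}t\,{\rm d}\kappa\le C+\int_1^TW(t)\frac{{\rm d}t}t .\qedhere
\]
\end{proof}

\begin{theo}\label{lower}
Let $d=1$, $\rho\ge1$ and $\eta>2/\pi$. There is $c=c(f,\rho,\eta)>0$ such that every grating of contrast $\rho$ with $\eta_1(T)+\eta_2(T)\ge\eta$, for some $T\ge2$, has thickness
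\[
L\ge c\log T .
\]
In particular this holds if $\eta_1(T)\ge\eta$, or if $\int_T^\infty f_{\rm t}^2\,{\rm d}t\ge\eta/2$.
\end{theo}

\begin{proof}
Fix a small $\delta$ and the parameters of Lemma \ref{demand}. Let $\delta'>0$ be a second small number. Constants $C$ are independent of $\delta'$, whereas constants $C'$ may depend on it.

\emph{Step 1: from one angle to many.} Since $\int f=0$, there is a real function $F$ with $\|f-F\|_{W^{1,1}}\le\delta'$ and $\hat F=\chi\hat f$, where $\chi\in C_c^\infty(\R\setminus\{0\})$ is even and $0\le\chi\le1$. Choose $\alpha_0<\xi_-/3$ so small that $\Re Y(s,\alpha)\ge(1+\delta)^{-1}$ for $|\alpha|\le\alpha_0$, $\omega\in\operatorname{supp}\chi$ and all small $\kappa$.

Let $K$ be a Schwartz function with $\hat K=1$ near $[-1,1]$ and $\|K\|_{L^2}^2\le(1+\delta)/\pi$. By Lemma \ref{entire} and the Paley--Wiener theorem,
\[
E_j^0(t)=\int_\R tK(t\alpha)E_j^\alpha(t)\,{\rm d}\alpha .
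\]
Restricting this integral to $|\alpha|\le\alpha_0$ and replacing $f$ by $F$ changes it by at most $C\delta'+C'/t$ in norm. The Cauchy--Schwarz inequality then gives
\begin{equation}\label{air1}
\cN(E_j^0(t))^2\le\frac{(1+\delta)^2t}\pi\int_{-\alpha_0}^{\alpha_0}\cN(E_j^\alpha[F](t))^2\,{\rm d}\alpha+C\delta'^2+\frac{C'}{t^2}.
\end{equation}

Divide $\Omega_2$ into at most $C'\Lambda L$ small rectangles which no wall crosses, and let $\Pi$ be the orthogonal projection onto the corresponding step functions. Put $\tilde E_j^\alpha=e^{{\rm i}\alpha x}E_j^\alpha[F]$. By Poincar\'e's inequality and Lemma \ref{entire}, the rectangles can be chosen so that $\|\tilde E_j^\alpha\|_{\Omega_2}\le\|\Pi\tilde E_j^\alpha\|+\delta'$. As before,
\begin{equation}\label{slab1}
\|E_j^0(t)\|_{\Omega_2}^2\le Ct\int_{-\alpha_0}^{\alpha_0}\|\Pi\tilde E_j^\alpha(t)\|^2\,{\rm d}\alpha+C\delta'^2+\frac{C'}{t^2}.
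\end{equation}

\emph{Step 2: counting modes.} For $\alpha'\in[0,2\pi/\Lambda)$, let
\[
\mathcal A=\bigl(\alpha'+\tfrac{2\pi}\Lambda\mathbb Z\bigr)\cap[-\alpha_0,\alpha_0],
\]
and let $g$ be as in Lemma \ref{bessel}. Multiply the inequality of that lemma by $4|\hat F(\omega)|^2/(2\pi)$ and integrate in $\omega$. By Plancherel's identity, the left side controls the response to $F$ when the causal impulse response is damped by $e^{-\kappa t}$. This response converges pointwise in $t$ as $\kappa\to0$, by Lemma \ref{entire}. Fatou's lemma yields
\begin{equation}\label{count}
\sum_{j=1}^2\sum_{\alpha\in\mathcal A}\int_\R|(\tilde E_j^\alpha(t),g)|^2\,{\rm d}t\le2(1+\delta)\int|\hat f(\lambda)|^2\,{\rm d}\nu_g(\lambda).
\end{equation}
Sum \eqref{count} over an orthonormal basis of step functions, extended quasi-periodically, and integrate in $\alpha'$. The factor $\Lambda$ cancels, and \eqref{slab1} gives
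\begin{equation}\label{slab2}
\sum_j\int_1^T\|E_j^0(t)\|_{\Omega_2}^2\frac{{\rm d}t}t\le C'L+C\delta'^2\log T .
\end{equation}

Next, $(E_j^\alpha[F],g_{i,\xi_n,p})=(\tilde E_j^\alpha,g_{i,\xi,p})$ with $\xi=\xi_n+\alpha$. For the terms in \eqref{air1} we have $\alpha_0<|\xi|\le C$. Thus $g=g_{i,\xi,p}$ has no components in $\mathcal A$, and \eqref{count} applies to it. This $g$ has unit norm and satisfies $\|(H_{\alpha'}-\xi^2)g\|\le Cp^2$. Since $|\hat f(\lambda)|^2$ is a Lipschitz function of $\lambda^2$,
\[
\int|\hat f|^2\,{\rm d}\nu_g\le|\hat f(\xi)|^2+Cp^2 .
\]
Summing over $\xi\in\alpha'+\frac{2\pi}\Lambda\mathbb Z$ and integrating in $\alpha'$ produces an integral in $\xi$, and $\int|\hat f|^2=2\pi$. There are two values of $i$. Hence
\begin{align*}
\sum_j\int_\R\int_{-\alpha_0}^{\alpha_0}\cN(E_j^\alpha[F])^2\,{\rm d}\alpha\,{\rm d}t
&\le\frac{2\cdot2(1+\delta)}{2\pi}\int_{p_-T^{-1/2}}^{p_+}(2\pi+Cp^2)\frac{{\rm d}p}p\\
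&\le2(1+\delta)\log T+C .
\end{align*}

\emph{Step 3: conclusion.} Combine the last estimate with \eqref{air1}, \eqref{slab2} and Lemma \ref{demand}. We find
\[
(\eta-2\delta-o(1))\log T\le\Bigl(\frac2\pi(1+\delta)^4+C\delta'^2\Bigr)\log T+C'L .
\]
Choosing first $\delta$ and then $\delta'$ small proves the bound for large $T$. For bounded $T$ it follows from $L\ge1$. The last assertion holds because $f_{\rm t}$ is the same for both directions of incidence.
\end{proof}

\subsection{Sharpness of the lower bound}\label{sharpsec}

The following grating transmits the pulse almost without distortion.

\begin{theo}\label{sharp}
Let $d=1$. There is an absolute constant $\rho_0$ with the following property. For each $\delta>0$ and all sufficiently large $T$, some grating of contrast $\rho_0$ satisfies
\[
L\le C(f,\delta)\log T,\qquad \|f_{\rm t}-f(\cdot-T)\|_{L^2(\R)}\le\delta .
\]
Consequently, for $\rho\ge\rho_0$ and $2/\pi<\eta<1$, the least thickness at which $\eta_1(T)\ge\eta$ is comparable to $\log T$.
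\end{theo}

\begin{proof}
Fix integers $J>j_0$ and let $\Lambda=6\cdot2^J$. Cover the face $z=0$ by \emph{collectors}. These are $6\times3$ rectangles, open at the bottom and walled elsewhere except for a unit outlet at the top. Above them use $3\times3$ blocks, each containing a centered channel of width one that is straight, bent by a right angle, or T-shaped. All channels have walls. The outlets of the collectors lead into the odd columns of blocks.

For $0\le j<J$, the channels of generation $j$ start in the columns numbered by odd multiples of $2^j$. Each rises through $m_j$ blocks, bends toward its partner, crosses $2^j-1$ blocks, and enters a T whose stem starts generation $j+1$. We take $m_j=2^{j_0}$ for $j<j_0$, and $m_j=0$ otherwise. Reflect the whole arrangement in the horizontal line through the last outlet. The walls lie on the unit grid, and $L\le C(j_02^{j_0}+J)$.

Regard each T as two mirror-image halves. Every path then has $\ell_j=m_j+2^j+1$ pieces in generation $j$. Up to congruence there are finitely many pieces, each a polygon with disjoint inlet and outlet segments. Choose a piecewise affine bi-Lipschitz map $y=\Psi(x,z)$ from each piece onto the unit square, taking the inlet and the outlet affinely onto $y_1=0$ and $y_1=1$. Use mirror-image maps on the two halves of a T.

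On the $k$th piece of a path, $k\ge0$, set $\tau=N(k+y_1)$. Then $\tau$ is continuous in the channels and runs from $0$ to $2N(1+\sum\ell_j)$. Let $N_0=\max\|D\Psi^{-1}\|$. For large $T$ we can choose $J\le C\log T$ and $N\in[N_0,2N_0]$ so that the final value of $\tau$ is $T$.

Give each piece of generation $j$ the weight $w=6\cdot2^j$, and each collector the weight $6$. The weights of the pieces at any given $\tau$ add up to $\Lambda$. Let $a(\tau)$ be smooth and symmetric about $T/2$, equal to $1$ on the collectors and outside $[0,T]$. Over generation $j$ of the first half, let it decrease from $2^{-j}$ to $2^{-j-1}$ along a rescaled fixed profile that is constant near its ends. In the pieces define
\[
\varepsilon=waN|\det D\Psi|,\qquad A=waN^{-1}|\det D\Psi|\,(D\Psi^{\top}D\Psi)^{-1},
\]
and put vacuum elsewhere. Since $3\le wa\le6$ and $N_0\le N\le2N_0$, condition \eqref{class} holds with an absolute constant $\rho_0$.

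Let $u=U(\tau)$ in the channels and $u=0$ in the regions sealed off by the walls. For a test function $v$, let $V(\tau)=\Lambda^{-1}\sum w\int_0^1v\,{\rm d}y_2$, summed over the pieces at $\tau$. The function $V$ belongs to $H^1(0,T)$, because the maps are affine on the inlets and outlets. Its end values are $v_{1,0}$ and $v_{2,0}$. After the change of variables, the volume integral in \eqref{var} becomes
\[
\int_0^Ta\,\bigl(s^{-1}U'\bar V'+sU\bar V\bigr)\,{\rm d}\tau .
\]
Hence $\st$ is exactly the transmission coefficient of the horn equation $(aU')'=s^2aU$.

The function $a^{1/2}U$ solves a Schr\"odinger equation with potential $V_0=(a^{1/2})''/a^{1/2}$, and
\[
\|V_0\|_{L^1}\le C\sum_j\ell_j^{-1}\le C(j_0+1)2^{-j_0}.
\]
The Volterra equation for the Jost solution gives
\[
\bigl|e^{-{\rm i}\omega T}/\st({\rm i}\omega)-1\bigr|\le \exp\bigl(\|V_0\|_{L^1}/|\omega|\bigr)-1 .
\]
As $|\st|\le1$, Plancherel's identity proves the estimate once $j_0$ is large, independently of $T$. The estimate implies $\eta_1(T)\ge(1-\delta)^2$ for $\delta<1$. The last statement now follows from Theorem \ref{lower}.
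\end{proof}

\subsection{Dielectric gratings}

We now dispense with walls and anisotropy, and allow $d=1$ or $2$. Fix a band $I=[\omega_1,\omega_2]\subset(0,\infty)$. The first lemma passes from approximate to exact solutions without a resolvent estimate.

\begin{lemm}\label{quasi}
Consider a dielectric grating. For $\omega\in I$, let $w_\omega$ be a periodic function in $H^2_{\rm loc}$. Suppose that, for some $k_0$, it equals $e^{-{\rm i}\omega z}+\sr_0(\omega)e^{{\rm i}\omega z}$ for $z\le-k_0$ and vanishes for $z\ge L+k_0$. Suppose also that
\[
(\Delta+\omega^2\varepsilon)w_\omega=\sum_k\theta_k(\omega)R_k(\omega),
\]
where the sum is finite, the $\theta_k$ are measurable scalars of modulus one, and $R_k\in C^1(I;L^2(\Omega_{k_0}))$. Then
\[
\|\sr({\rm i}\,\cdot)-\sr_0\|_{L^2(I)}\le C(I)\sum_k\|R_k\|_{C^1(I;L^2)} .
\]
\end{lemm}

\begin{proof}
Adding vacuum layers to the slab changes the fields and the two reflection coefficients only by matching phase factors. We may therefore assume that $k_0=0$.

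Let $u=u(\kappa+{\rm i}\omega)$. By \eqref{balance}, $\|u\|_\Omega\le\kappa^{-1/2}$. For the fixed grating and fixed $\omega$, Green's formula gives
\[
\int_\Omega u\,(\Delta+\omega^2\varepsilon)w_\omega=2{\rm i}\omega\bigl(\sr(\kappa+{\rm i}\omega)-\sr_0(\omega)\bigr)+O(\kappa^{1/2}).
\]
With $z_1=0$ we have $u=2G(s)\se_{1,0}$ in $\Omega$. Since $Y(s,0)=1$, Lemma \ref{bessel} implies $\int|(u,g)|^2\,{\rm d}\omega\le4\pi\|g\|^2$ for each fixed $g\in L^2(\Omega)$. Write $R_k(\omega)=R_k(\omega_1)+\int_{\omega_1}^\omega R_k'$ and apply Minkowski's inequality. This bounds the $L^2(I)$ norm of $\int uR_k$ by $C\|R_k\|_{C^1}$. Sum over $k$, and let $\kappa\to0$ using Fatou's lemma.
\end{proof}

Let $\rho>1$. Fix a nonzero radial function $W\in C_c^\infty(\{|y|<1\})$ on $\R^d$ with $0\le W\le(\rho-1)/2$. We use three families of cross sections:
\begin{itemize}
\item[(S)] $\varepsilon=1+\theta W(y)$, with $1\le\theta\le2$;
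\item[(D)] $\varepsilon=1+W(y-be_1)+W(y+be_1)$, with $b\ge0$;
\item[(P)] $\varepsilon=1+\theta\sum_nW(y-Pn)$ on $(\R/P\mathbb Z)^d$, with $0\le\theta\le1$ and $P$ large.
\end{itemize}
We call $\operatorname{supp}(\varepsilon-1)$ the \emph{cores}. Let $\beta^2$ be the top eigenvalue of $\Delta_y+\omega^2\varepsilon$, with $\beta>0$, and let $\phi>0$ be its normalized eigenfunction. Put $\mathcal L=\Delta_y+\omega^2\varepsilon-\beta^2$. In case (D) we restrict $\mathcal L$ to functions even in $y_1$. Let $\beta_*,\phi_*$ denote the mode of (S) with $\theta=1$.

\begin{lemm}\label{modes}
The following hold uniformly for $\omega\in I$.
\begin{enumerate}
\item In cases (S) and (D), the quantities $\beta$, $\phi\in H^2$ and $(\mathcal L|_{\phi^\perp})^{-1}:L^2\to H^2$ are bounded, together with any fixed number of derivatives in $\omega$ and in $\theta$ or $b$. This remains true with the weight $\exp(c\operatorname{dist}(y,\text{cores}))$.
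\item In case (P), the unweighted bounds hold with constants $P^C$.
\item In case (D), $(\beta,\phi)$ differs from $(\beta_*,2^{-1/2}\sum_\pm\phi_*(\cdot\pm be_1))$ by $O(e^{-cb})$ in $C^1(I;\R\times H^2)$. In case (P) with $\theta=1$, it differs from $(\beta_*,\sum_n\phi_*(\cdot-Pn))$ by $O(e^{-cP})$.
\item In all cases, $\partial_\omega\beta\ge1$.
\end{enumerate}
\end{lemm}

\begin{proof}
In dimensions one and two, every nonzero attractive potential in $C_c^\infty$ has a bound state \cite{Simon}. The ground state is simple and positive. Thus $\beta^2\ge\omega^2+c$ in cases (S) and (D).

On even functions, (D) is for $b>1$ a single well in a half-space with a Neumann boundary at distance $b$. Apply the IMS localization formula \cite{CFKS} with a partition of unity on the scale $b$. It shows that the first two min-max values differ from those of the single well by $O(b^{-2})$. Together with continuity for bounded $b$, this gives a uniform gap below $\beta^2$.

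The same argument gives a uniform gap for (P) when $\theta\ge\theta_0>0$ and $P$ is large. If $\theta\le\theta_0$ and $\theta_0$ is small, consider functions $v$ with $\int Wv=0$. Poincar\'e's inequality gives
\[
\omega^2\theta\int W|v|^2\le\frac12\int|\nabla v|^2,\qquad \int|v|^2\le CP^4\int|\nabla v|^2 .
\]
The second eigenvalue is then at most $\omega^2-cP^{-4}$, while the first is at least $\omega^2$.

Differentiating the Riesz formulas for the projection and the reduced resolvent now proves (2) and the unweighted part of (1). Conjugation by the weight is a form perturbation of size $O(c)$, so these formulas remain bounded in the weighted spaces, as in \cite{CT}. The weighted bound for $\phi$ itself follows from $\phi=(\beta^2-\omega^2-\Delta_y)^{-1}\omega^2(\varepsilon-1)\phi$.

The sums in (3) are approximate eigenfunctions with exponentially small error. The gap gives (3) in $C^0$, and interpolation with the $C^2$ bounds gives it in $C^1$. Finally, $\beta\ge\omega$ and $\beta\,\partial_\omega\beta=\omega\int\varepsilon\phi^2\ge\beta^2/\omega$, which proves (4).
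\end{proof}

\begin{theo}\label{diel}
Let $\rho>1$ and $\eta<1$. There is $C=C(f,\rho,\eta)$ such that, for every $T\ge2$, some smooth dielectric grating with $1\le\varepsilon\le\rho$ satisfies $\eta_1(T)\ge\eta$ and
\[
L\le C(\log T)^3\quad\text{if }d=1,\qquad\qquad L\le C\quad\text{if }d=2 .
\]
\end{theo}

\begin{proof}
Let $\delta>0$ be small. Choose $I$ and a real function $F$ with $\hat F\in C_c^\infty(I\cup-I)$ and $\|f-F\|_{L^2}\le\delta$. For a large integer $j_0$, put
\[
P=j_0^3,\qquad h_j=(j+j_0)^2,\qquad b_j=(j+j_0)^{1/4}.
\]
All parameter changes below follow rescaled fixed smooth profiles that are constant near their ends.

\emph{Step 1: the components.} A \emph{guide} has the cross section $1+W(y)$ in the planes normal to a curve. A \emph{bend} of generation $j$ turns a guide by a right angle within a plane, over a length $h_j$. Its curvature is a rescaled fixed symmetric bump. A \emph{junction} of generation $j$ merges two parallel guides at distance $2b_j$ into one. It first lowers $b$ from $b_j$ to $0$ in (D), and then lowers $\theta$ from $2$ to $1$ in (S), each over a length $h_j$.

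The grating starts with an \emph{entrance layer} $0<z<h_*$, in which $\theta$ rises from $0$ to $1$ in (P). Here $h_*$ is a sufficiently large fixed power of $P$. The vertical guides that leave this layer form generation $0$.

\emph{Step 2: the layout for $d=1$.} The guides of generation $j<J$ start vertically, with spacing $2^jP$. The two members of each pair bend toward each other, run horizontally, bend upward, and enter a junction. Its outlet belongs to generation $j+1$. The two members of each pair in generation $J$ bend toward each other and are joined by a straight guide. The period is $2^{J+1}P$, and $L\le h_*+C\sum_{j\le J}h_j$.

\emph{Step 3: the layout for $d=2$.} We first draw trees $\mathcal T_k$ in squares of side $\Lambda_k$. Let $\mathcal T_0$ be the center of a square of side $\Lambda_0=P$. With a large absolute constant $M$, put
\[
w_k=P\lfloor Mh_{2k}/P\rfloor,\qquad \Lambda_{k+1}=2\Lambda_k+w_k .
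\]
Place four copies of $\mathcal T_k$ in the corners of the next square, leaving corridors of width $w_k$. Join their roots in pairs by segments parallel to the $x_1$-axis. The halves of these segments are the edges of generation $2k$. Join the two midpoints by a segment whose halves are the edges of generation $2k+1$. Its midpoint is the new root. In the last square, omit this final segment, so that the last generation is $J=2k$. Repeat that square periodically. After a translation, all leaves lie on $P\mathbb Z^2$.

Each $\mathcal T_k$ stays at distance at least $P/2$ from the boundary of its square, and $P+w_k\ge Mh_{2k}$. For $k\ge1$, an edge of generation $2k$ runs along the middle of a corridor of the preceding step. An edge of generation $2k+1$ runs along the middle of a new corridor. It follows by induction that edges of generations $j'\le j$ with no common vertex are at distance at least $cMh_j$.

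Keep only those cores of the entrance layer which lie at leaves. Bend them into one horizontal plane, and lay guides along the edges in that plane. At each vertex where two edges merge into a third, insert two bends and a junction. These occupy a neighborhood of size $Ch_j$, so they fit when $M$ is large. The thickness is at most $h_*+Ch_0$, whatever the value of $J$.

For large $j_0$, we have $w_k=0$ unless $k\ge cj_0^{3/2}$. Hence the fraction of omitted cores is at most $2\sum_k2^{-k}w_k/P\le e^{-j_0}$.

\emph{Step 4: an approximate solution.} In both layouts, all paths from $z=0$ to the midpoint of a last segment consist of the same sequence of components. Let $\sigma\in[0,\ell]$ be arc length along them. Then $\ell\ge c2^{J/d}$.

Put $\Phi(\sigma,\omega)=\int_0^\sigma\beta$, and let $k(\sigma)$ be the curvature. Use normal coordinates $(\sigma,y)$, with $y_1$ in the plane of the bend. On a guide of generation $j$ define
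\begin{equation}\label{ansatz}
w_+=\Bigl(\frac{2^jP^d\omega}\beta\Bigr)^{1/2}e^{-{\rm i}\Phi}(\phi+\phi_1),\qquad
\mathcal L\phi_1=2{\rm i}\beta\,\partial_\sigma\phi+k\,(2\beta^2y_1+\partial_{y_1})\phi ,
\end{equation}
with $\phi_1\perp\phi$. This is solvable because $\phi$ is real, normalized and even. In a junction of generation $j$, use \eqref{ansatz} with $2^{j+1}$ in place of $2^j$. In the entrance layer, use it with $j=0$ and the full periodic cross section (P). It continues as $e^{-{\rm i}\omega z}$ to $z<0$.

In these coordinates,
\[
\Delta=\bigl((1-ky_1)^{-1}\partial_\sigma\bigr)^2+\Delta_y-k(1-ky_1)^{-1}\partial_{y_1}.
\]
Suppose that $k$ and the $\sigma$-derivative of the parameter $\theta$ or $b$ are $O(\nu)$, with further derivatives $O(\nu^2)$. Substitution shows that the terms of order $1$ and $\nu$ in $(\Delta+\omega^2\varepsilon)w_+$ cancel. We may take $\nu=b_j/h_j$ in generation $j$, and $\nu=1/h_*$ in the entrance layer.

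Cut off the modes smoothly at a distance from the cores comparable to $b_j$. On straight guides, increase this distance to $ch_j$ except within $Ch_j$ of the ends. By Steps 2 and 3, the resulting tubes meet no other cores. They may extend into the vacuum outside the slab, and their contributions are simply added. Where two descriptions meet, interpolate $\beta$ and the amplitude over a unit interval of $\sigma$, using Lemma \ref{modes}(3). At the end of the entrance layer, cut off the modes of the omitted cores over a unit interval.

Split the residual into the slices $n\le\sigma\le n+1$, and factor out $e^{-{\rm i}\Phi(n,\omega)}$ from each slice. There are at most $\Lambda^d/(2^jP^d)$ guides of generation $j$ per period, which cancels the amplitude factor in \eqref{ansatz}. By Lemma \ref{modes}, the sum of the $C^1(I;L^2)$ norms of the slices is at most
\[
P^C\bigl(h_*^{-1}+h_*e^{-j_0/2}+e^{-cP}\bigr)
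+C\sum_{j\ge0}\Bigl(\frac{b_j^2}{h_j}+h_je^{-cb_j}+2^jPe^{-ch_j}\Bigr).
\]
The first three terms come from the entrance taper, the omitted cores, and the transition to single guides. The terms in the sum come from the bends and junctions, the narrow cutoffs and joints, and the long straight guides. The whole expression is independent of $J$ and tends to zero as $j_0\to\infty$.

\emph{Step 5: the reflected pulse.} Put
\[
\sr_0(\omega)=e^{-2{\rm i}\Phi(\ell,\omega)},\qquad w_\omega=w_++\sr_0\overline{w_+}.
\]
Near $\sigma=\ell$, this is a multiple of $\cos(\beta_*(\ell-\sigma))$ times the cut-off mode. It therefore continues smoothly across the midpoint of each last segment. Lemma \ref{quasi} applies, and we fix $j_0$ so large that
\[
\|(\sr({\rm i}\,\cdot)-\sr_0)\hat F\|_{L^2(I)}\le\delta .
\]

Let $F_0$ be the real function whose transform is $\sr_0\hat F$ for $\omega>0$. Since $|\sr|\le1$, we have $\|f_{\rm r}-F_0\|_{L^2}\le2\delta$ and $\|F_0\|_{L^2}\ge1-\delta$. By Lemma \ref{modes}, $\partial_\omega\Phi(\ell,\omega)\ge\ell$ and $|\partial_\omega^2\Phi(\ell,\omega)|\le C\ell$, where $C$ may now depend on $j_0$. One integration by parts gives $|F_0(t)|\le C/(2\ell-t)$ for $t\le\ell$. Hence
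\[
\Bigl(\int_\ell^\infty f_{\rm r}^2\,{\rm d}t\Bigr)^{1/2}\ge1-3\delta-C\ell^{-1/2}.
\]
Choose $\delta$ with $1-4\delta\ge\max\{\eta,0\}^{1/2}$. Then choose $J\le C\log T$ so that $\ell\ge T$ and $C\ell^{-1/2}\le\delta$. This gives $\eta_1(T)\ge\eta$, and the bounds on $L$ follow from Steps 2 and 3.
\end{proof}

\section{Conclusion}\label{CL}

For a single plane wave, the linear delay--bandwidth law of layered media does not extend to gratings. For one-dimensional gratings of bounded contrast and feature size, an efficient delay $T$ needs a thickness of order $\log T$, and this order is attained. For biperiodic gratings in the scalar model, the thickness imposes no limit on the delay. The lower bound rests on complex Bloch numbers and on the sign of the transparent boundary condition. The upper bounds rest on trees of waveguides, whose period grows with $T$.

Several questions remain. Theorem \ref{lower} does not cover $\eta_1+\eta_2\le2/\pi$, where the evanescent orders outside the slab might supply the storage. For one-dimensional dielectric gratings, the least thickness is only located between the orders $\log T$ and $(\log T)^3$. The dielectric gratings of Theorem \ref{diel} work in reflection and spread the pulse. Finally, the biperiodic construction has not been carried out for the full Maxwell system.

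\end{document}
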